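\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Fluctuations of the Volume of the Convex Hull\\ of an $n$-dimensional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\def\EE{\mathbb E}
\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\Sph{\mathbb S}
\def\Vol{\mathrm{Vol}}
\def\Conv{\mathrm{Conv}}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}
\def\tr{\operatorname{tr}}
\def\lin{\operatorname{lin}}
\def\NN{\mathcal N}
\def\FF{\mathcal F}
\def\one{\mathbf 1}

\begin{document}
\maketitle

\begin{abstract}
Eldan computed the expected volume and surface area of the convex hull $K$ of a Brownian path in $\RR^n$, and asked whether the volume concentrates around its mean as $n\to\infty$. We show that it does not, and we find its limit law. Divided by their means, the volume and the surface area converge jointly, with all positive moments, to a single log-normal variable whose logarithm has variance $\frac12\log\frac{3\pi}{16-3\pi}$. We also find the limit law of every intrinsic volume $V_j(K)$. It is concentrated if and only if $j=o(n)$.
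\end{abstract}

\section{Introduction}

Let $B(\cdot)$ be a standard Brownian motion in $\RR^n$ and let $K=\Conv(B([0,1]))$. Eldan \cite{E} proved that
\begin{equation}\label{eldan}
\EE[\Vol_n(K)]=\frac{(\pi/2)^{n/2}}{\Gamma(\frac n2+1)^2},\qquad
\EE[\Vol_{n-1}(\partial K)]=\frac{2(2\pi)^{(n-1)/2}}{\Gamma(n)},
\end{equation}
and deduced a formula for the mean of each intrinsic volume $V_j(K)$. These formulas do not say how large a typical hull is. In \cite[Section 7.1]{E} he asked whether the standard deviation of the volume is of smaller order than its mean as $n\to\infty$, and gave a heuristic argument for a positive answer.

The formulas (\ref{eldan}) have since been extended in several directions. Kabluchko and Zaporozhets \cite{KZ} derived the volume formula from work of Gao and Vitale \cite{GV} and treated the Brownian bridge. There are versions for random walks \cite{VZ}, for stable processes \cite{MW} and for mixed volumes of independent hulls \cite{BZ}. Recently Kabluchko \cite{Ka} computed the probability that $K$ contains a given point. As far as the volume of $K$ is concerned, all of these are first moment results. In the plane, Wade and Xu \cite{WX} give an expression for the variance of the perimeter and bounds for that of the area, and there are simulations in dimensions $3$ and $4$ \cite{SHM}. To our knowledge, the question of concentration has remained open.

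In this paper we determine the asymptotic distribution, and the asymptotics of all positive moments, of the quantities in (\ref{eldan}). For a nonnegative random variable $X$ write $\overline X=X/\EE[X]$. Let $Z$ be a standard Gaussian variable and define
$$
\rho=2-\frac{16}{3\pi}=0.3023\ldots,\qquad
\sigma_\theta^2=-\frac12\log(1-\theta),\qquad
W_\theta=e^{\sigma_\theta Z-\sigma_\theta^2/2}
$$
for $0\le\theta<1$.

\begin{theorem}\label{thmvol}
As $n\to\infty$,
$$
\Bigl(\overline{\Vol_n(K)},\ \overline{\Vol_{n-1}(\partial K)}\Bigr)\longrightarrow(W_\rho,W_\rho)
$$
in distribution. Moreover, for every real $p>0$,
$$
\lim_{n\to\infty}\frac{\EE[\Vol_n(K)^p]}{\EE[\Vol_n(K)]^p}
=\lim_{n\to\infty}\frac{\EE[\Vol_{n-1}(\partial K)^p]}{\EE[\Vol_{n-1}(\partial K)]^p}
=\left(\frac{3\pi}{16-3\pi}\right)^{p(p-1)/4}.
$$
\end{theorem}

The answer to Eldan's question is therefore negative:
$$
\lim_{n\to\infty}\frac{\sqrt{\Var[\Vol_n(K)]}}{\EE[\Vol_n(K)]}
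=\left(\sqrt{\frac{3\pi}{16-3\pi}}-1\right)^{1/2}=0.444\ldots
$$
The ratio of surface area to volume does concentrate. By Theorem \ref{thmvol}, (\ref{eldan}) and Stirling's formula, $n^{-3/2}\Vol_{n-1}(\partial K)/\Vol_n(K)\to1$ in probability.

Our second theorem covers all intrinsic volumes.

\begin{theorem}\label{thmint}
For every $p>0$ there is a constant $C_p$ such that
\begin{equation}\label{revholder}
\EE[V_j(K)^p]\le C_p\,\EE[V_j(K)]^p\qquad\mbox{for all }1\le j\le n.
\end{equation}
If $n\to\infty$ and $j/n\to\kappa\in[0,1]$, then $\overline{V_j(K)}\to W_{\kappa\rho}$ in distribution, and the $p$-th moment of $\overline{V_j(K)}$ tends to $(1-\kappa\rho)^{-p(p-1)/4}$.
\end{theorem}

Let us describe the proof and the sources of its ingredients. As in \cite{E}, we replace $B$ by a random walk and sum over facets, and we follow the suggestion made there to look at pairs of facets with almost orthogonal normals. As in \cite{KZ}, we view the hull of the walk as a Gaussian image of a fixed simplex. We show that its volume is close in $L^2$ to an average of Gaussian determinants. This use of second moments is in the spirit of small subgraph conditioning \cite{J}. The average is then analyzed by a martingale whose bracket is an overlap, an idea used for spin glasses by Comets and Neveu \cite{CN}. Central limit theorems for volumes of random projections, onto subspaces of fixed dimension, were proved for cubes and $\ell_p$-balls in \cite{PPZ,PTT}.

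The main difficulty is to control pairs of facets whose normals are far from orthogonal. For this we apply to the normal fan of the simplex a Gaussian monotonicity argument from mean curvature flow \cite{H,CM}. It rests on the stationarity of balanced fans, which is known in tropical geometry (see e.g.\ \cite{Kal}).

Section 2 contains estimates for Gaussian determinants. Section 3 introduces a random face of the simplex, and in Section 4 we compare two independent faces and compute $\rho$. In Section 5 we derive a formula for tuples of facets, which Section 6 applies to the moments of the volume. The theorems are proved in Section 7, and Section 8 lists some questions.

Throughout, $P_L$ is the orthogonal projection onto $L$, $\omega_j$ is the volume of the unit ball of $\RR^j$, and $\chi_\ell$ is the length of a standard Gaussian vector in $\RR^\ell$. Constants $C,c>0$ may depend on parameters declared fixed, but never on a dimension. A quantity depending on a large parameter $m$ is \emph{polynomially bounded} if it is $O(m^A)$ for some $A$, and \emph{negligible} if it is $O(m^{-A})$ for every $A$. We often use Gaussian concentration in the following form. If $z$ is a standard Gaussian vector conditioned on a convex set of positive measure and $\varphi$ is $1$-Lipschitz, then
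\begin{equation}\label{conc}
\EE\, e^{t(\varphi(z)-\EE\varphi(z))}\le e^{t^2/2}\quad(t\in\RR),\qquad\Var[\varphi(z)]\le1.
\end{equation}
This follows from the unconditioned case by Caffarelli's contraction theorem \cite{Ca}.

\section{Gaussian determinants}

Let $g_1,\dots,g_m$ be independent standard Gaussian vectors in a Euclidean space of any finite dimension, and let $\FF_k$ be the $\sigma$-algebra generated by $g_1,\dots,g_k$. In this section we always write $\ell=m-k$. For an $m$-dimensional subspace $L$, let $D(L)$ be the volume of the parallelepiped spanned by $P_Lg_1,\dots,P_Lg_m$. With $L^k=L\cap g_1^\perp\cap\dots\cap g_k^\perp$, we have
$$
D(L)=\prod_{k=0}^{m-1}|P_{L^k}g_{k+1}|,
$$
and given $\FF_k$ the factor with index $k$ has the law of $\chi_\ell$. Recall that $(\EE\chi_\ell)^2\ge\max(\ell-1,\ell/2)$ and that, for fixed $t>-1$,
\begin{equation}\label{chi}
\EE\chi_\ell^t=\ell^{t/2}e^{O(1/\ell)},\qquad\EE\log\chi_\ell=\tfrac12\log\ell+O(1/\ell).
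\end{equation}
In particular each positive moment of $\overline{D(L)}$ is polynomially bounded.

For two $m$-dimensional subspaces $L,L'$ define
$$
\theta(L,L')=\frac{\tr(P_LP_{L'})}m,\qquad\tau_k=\tr(P_{L^k}P_{L'^k}),\qquad x_k=\frac{\tau_k}{\ell^2}.
$$
Put $m_0=m-\lceil m^{1/5}\rceil$. Our first lemma says that $x_k$ is essentially deterministic.

\begin{lemma}\label{flow}
Fix $\theta_0<1$ and suppose that $\theta=\theta(L,L')\le\theta_0$. Outside an event whose probability is negligible, uniformly in $L,L'$,
\begin{equation}\label{regular}
\Bigl|x_k-\frac{\theta}{m-\theta k}\Bigr|\le Cm^{-21/20}\ \ (k\le m_0),\qquad
\tau_k\le Cm^{-3/5}\ \ (k\ge m_0).
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau_k$ is nonincreasing, the second bound follows from the first, and we may assume $\theta>0$. Let $k<m_0$. Write $P,P'$ for the projections onto $L^k,L'^k$, and put $g=g_{k+1}$, $w=Pg/|Pg|$, $w'=P'g/|P'g|$. The next projections are $P-ww^T$ and $P'-w'w'^T$, so
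$$
\tau_{k+1}=\tau_k-|P'w|^2-|Pw'|^2+\langle w,w'\rangle^2.
$$
Define $\zeta_k=(|P'w|^2+|Pw'|^2)/\tau_k-2/\ell$, with $\zeta_k=0$ if $\tau_k=0$. Given $\FF_k$, the vector $w$ is uniform on the sphere of $L^k$, and $|P'w|^2/\tau_k$ is a convex combination of its squared coordinates in a suitable basis. Hence the $\zeta_k$ are martingale differences with $\|\zeta_k\|_r\le C_r/\ell$ for all $r\ge2$. By the inequalities of Burkholder and Doob,
$$
\Bigl\|\max_{k\le m_0}\Bigl|\sum_{i<k}\zeta_i\Bigr|\Bigr\|_r\le C_rm^{-1/10}.
$$
So this maximum is at most $m^{-1/20}$ outside an event of negligible probability.

Let $\lambda=m^{1/100}$. For any matrix $A$ one has $|\langle g,Ag\rangle-\tr A|\le\lambda\|A\|_{HS}$ with probability at least $1-Ce^{-c\lambda}$. Apply this at each step to $P$, $P'$, $PP'P$, $P'PP'$ and $PP'$. Since $\tau_k\le\ell$, we get, outside an event of negligible probability, $\zeta_k=O(\lambda/\ell)$ and
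$$
\frac{\langle w,w'\rangle^2}{\tau_k}
=\frac{(\sqrt{\tau_k}+O(\lambda))^2}{\ell^2}\bigl(1+O(\lambda\ell^{-1/2})\bigr)
=x_k+O(\lambda^2\ell^{-3/2}).
$$
Inductively, $\tau_k$ stays positive and
$$
\log(x_{k+1}/x_k)=x_k-\zeta_k+O(\lambda^2\ell^{-3/2}).
$$
Put $X_k=\sum_{i<k}x_i$. Summation gives $x_ke^{-X_k}=\frac\theta m(1+O(m^{-1/20}))$ for $k\le m_0$. As $x_k\le1/\ell\le m^{-1/5}$, the same estimate holds for $e^{-X_k}-e^{-X_{k+1}}$. A second summation gives $e^{-X_k}=1-\theta k/m+O(m^{-1/20})$, and (\ref{regular}) follows.
\end{proof}

\begin{lemma}\label{dets}
Fix $p\in\mathbb N$, $\alpha_1,\dots,\alpha_p\in\{1,2\}$ and $\theta_0<1$. For $m$-dimensional subspaces $L_1,\dots,L_p$, the quantity
$$
\Delta=\EE\prod_{a=1}^p\overline{D(L_a)^{\alpha_a}}
$$
is polynomially bounded. If $\theta_{ab}=\theta(L_a,L_b)\le\theta_0$ for all $a<b$, then, uniformly as $m\to\infty$,
$$
\Delta=\prod_{a<b}(1-\theta_{ab})^{-\alpha_a\alpha_b/2}+o(1).
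$$
\end{lemma}

\begin{proof}
The first claim follows from H\"older's inequality. Put
$$
\xi_{a,k}=\frac{|P_{L_a^k}g_{k+1}|^{\alpha_a}}{\EE\chi_\ell^{\alpha_a}},\qquad
c_k=\EE\Bigl[\prod_a\xi_{a,k}\,\Big|\,\FF_k\Bigr].
$$
Given $\FF_k$, the variable $\xi_{a,k}-1$ is centered, and it equals $\frac{\alpha_a}2(|P_{L_a^k}g_{k+1}|^2/\ell-1)$ up to an error which is $O(1/\ell)$ in every $L^r$. Expanding the product and using $\Cov(|Pg|^2,|P'g|^2)=2\tr(PP')$, we find
\begin{equation}\label{ck1}
c_k=1+\sum_{a<b}\frac{\alpha_a\alpha_b}2\,x_k(L_a,L_b)+O(\ell^{-3/2}).
\end{equation}
For small $\ell$ we use instead
\begin{equation}\label{ck2}
c_k=1+O\Bigl(\max_{a<b}\tau_k(L_a,L_b)^{1/2}\Bigr).
\end{equation}
To see this, note that in orthonormal bases the vectors $P_{L_a^k}g_{k+1}$ have joint covariance $I+A$ with $\|A\|_{HS}^2=\sum_{a\ne b}\tau_k(L_a,L_b)$. Since $\|(I+A)^{1/2}-I\|_{HS}\le\|A\|_{HS}$, they can be coupled with independent standard Gaussian vectors with an error $O(\|A\|_{HS})$ in every $L^r$. This gives (\ref{ck2}).

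By (\ref{chi}) and the inequalities of H\"older and Jensen, $\log c_k=O(1/\ell)$ and $\EE[\prod_a\xi_{a,k}^2|\FF_k]\le e^{C/\ell}$. Thus $R=\prod_k(c_k^{-1}\prod_a\xi_{a,k})$ has mean $1$, and both $\EE R^2$ and $\prod_kc_k$ are polynomially bounded. We have $\Delta=\EE[R\prod_kc_k]$, so by Cauchy--Schwarz the exceptional events of Lemma \ref{flow} make a negligible contribution. Off these events $\sum_{k<m_0}x_k(L_a,L_b)=-\log(1-\theta_{ab})+o(1)$. Now apply (\ref{ck1}) for $k<m_0$ and (\ref{ck2}) for $k\ge m_0$. The latter factors contribute $1+O(m^{-1/10})$ in total.
\end{proof}

The log-normal law comes from the next lemma.

\begin{lemma}\label{clt}
Fix $\theta\in[0,1)$. For each $m$ let $L$ be a random $m$-dimensional subspace taking finitely many values, independent of the $g_i$, and let $L'$ be an independent copy. Suppose that $\PP(|\theta(L,L')-\theta|>\epsilon)$ is negligible for every $\epsilon>0$. Then $Y=\EE_L[\overline{D(L)}]$ converges in distribution to $W_\theta$.
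\end{lemma}

\begin{proof}
Let $\xi_k(L)=|P_{L^k}g_{k+1}|/\EE\chi_\ell$, $D_k(L)=\prod_{i<k}\xi_i(L)$ and $Y_k=\EE_L[D_k(L)]$. Write $\langle\cdot\rangle_k$ for the average over independent copies of $L$, each reweighted by $D_k(L)/Y_k$. Then $Y=\prod_{k<m}(1+\eta_k)$, where $\eta_k=\langle\xi_k\rangle_k-1$ are martingale differences. Their conditional variances are
$$
v_k=\EE[\eta_k^2|\FF_k]=\langle c_k-1\rangle_k,
$$
with $c_k=c_k(L,L')$ as in the previous proof, for $\alpha_1=\alpha_2=1$.

Fix a small $\epsilon>0$. Let $A_k$ be the $\FF_k$-measurable set of pairs for which either $|\theta(L,L')-\theta|>\epsilon$ or (\ref{regular}) fails at step $k$. By Lemma \ref{flow} and Cauchy--Schwarz,
$$
\EE[Y_k^2\langle\one_{A_k}\rangle_k]=\EE[D_k(L)D_k(L')\one_{A_k}]
$$
is negligible. By Jensen's inequality and (\ref{chi}), $\EE Y_k^{-1/2}\le\EE D_k(L)^{-1/2}$ is polynomially bounded. Hence, with probability tending to $1$, we have $\langle\one_{A_k}\rangle_k\le m^{-2}$ for all $k$. Since $c_k\le C$, (\ref{ck1}) and (\ref{ck2}) then give $\sum_{k<m_0}v_k=\sigma_\theta^2+O(\epsilon)+o(1)$ and $\sum_{k\ge m_0}v_k=o(1)$. As $\epsilon$ is arbitrary, $\sum_kv_k\to\sigma_\theta^2$ in probability.

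Also, $\sum_{k<m_0}\EE|\eta_k|^3\le C\sum_{k<m_0}\ell^{-3/2}\to0$, so the conditional Lindeberg condition holds. By the martingale central limit theorem \cite[Corollary 3.1 and Theorem 2.23]{HH}, $\sum\eta_k\to\sigma_\theta Z$ in distribution, while $\sum\eta_k^2\to\sigma_\theta^2$ and $\max|\eta_k|\to0$ in probability. Expanding $\log(1+\eta_k)$ completes the proof.
\end{proof}

We close the section with a crude bound which is valid for every convex body. It will allow us to discard negligible events.

\begin{lemma}\label{crude}
Let $S\subset\RR^N$ be a convex body and let $G$ be an $m\times N$ standard Gaussian matrix, $m\le N$. For all $p>0$,
$$
\EE\bigl[\overline{\Vol_m(GS)}^{\,p}\bigr]\le(em)^{p^2}.
$$
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_m$ be the rows of $G$. By Fubini's theorem, $\Vol_m(GS)$ is the integral of the widths in direction $g_i$ of the sections of $S$ on which the other rows are constant. So it is a seminorm in each row. Fix $g_1,\dots,g_k$, and let $\Phi(g)$ be the expected volume when $g_{k+1}=g$ and the later rows are Gaussian. We claim that
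\begin{equation}\label{lip}
\EE\Phi(g_{k+1})\ge\Phi(v)\,\EE\chi_\ell\qquad\mbox{for all unit vectors }v.
\end{equation}
Write $g_i=\gamma_iv+g_i'$ with $g_i'\perp v$, for $i>k$. Apply to these $\ell$ rows an orthogonal transformation which maps $\gamma$ to $(|\gamma|,0,\dots,0)$. The volume is unchanged, and the new rows have the law of $(|\gamma|v+g_{k+1}',g_{k+2}',\dots,g_m')$. By Jensen's inequality, replacing the first of them by its mean $v\,\EE\chi_\ell$ does not increase the expected volume. Adding multiples of $v$ to the later rows then has no effect on the volume. This proves (\ref{lip}).

Thus $\Phi/\EE\Phi$ is $\sqrt{2/\ell}$-Lipschitz. By (\ref{conc}) and the inequality $x\le e^{x-1}$, its $p$-th moment is at most $e^{p^2/\ell}$. These ratios, for $0\le k<m$, multiply to $\overline{\Vol_m(GS)}$, and the lemma follows by successive conditioning.
\end{proof}

\section{A random face of the orthoscheme}

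From now on the large parameter is $j$. We let $N$ be any integer with
\begin{equation}\label{N}
(\log j)^2\le\log N\le2(\log j)^2,
\end{equation}
so that $1/N$ is negligible. All estimates are uniform in such $N$. Put $\beta=2\log(N+1)$. Consider the simplex
$$
S=\Conv(0,\ e_1,\ e_1+e_2,\ \dots,\ e_1+\dots+e_N)\subset\RR^N.
$$
Given a Brownian motion in any dimension, let $G$ be the standard Gaussian matrix with columns $\sqrt N(B(\frac kN)-B(\frac{k-1}N))$. Then $N^{-1/2}GS$ is the convex hull of the points $B(k/N)$.

A $j$-dimensional face $F$ of $S$ is given by vertices with indices $0\le k_0<\dots<k_j\le N$. These divide $\{1,\dots,N\}$ into \emph{blocks}: the inner blocks $I_i=(k_{i-1},k_i]$, $1\le i\le j$, and the two end blocks $I_0=[1,k_0]$ and $I_{j+1}=(k_j,N]$, which may be empty. Let $r_i=|I_i|$ and $e_I=\one_I/\sqrt{|I|}$. The vectors $e_{I_1},\dots,e_{I_j}$ form an orthonormal basis of the subspace $\lin F$ parallel to $F$, and $\Vol_j(F)=\sqrt{r_1\cdots r_j}/j!$. We write $P_F$ for the projection onto $\lin F$, and $P_F^\perp=I-P_F$.

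The normal cone $\NN_F\subset(\lin F)^\perp$ consists of the vectors whose partial sums are maximal at each of $k_0,\dots,k_j$. It is a product of convex cones, one for each block. The factor of an inner block of length $r$ has Gaussian measure $1/r$ in its span, by cyclic shifting. The factor of an end block has measure $\varpi_r=4^{-r}\binom{2r}r\ge1/(r+1)$, by Sparre Andersen's theorem. Let $\gamma(F)$ be the product of these measures. Since $\sum_{r=0}^t\varpi_r\varpi_{t-r}=1$, we recover the formula of \cite{GV},
$$
V:=V_j(S)=\sum_F\Vol_j(F)\gamma(F)=\frac1{j!}\sum_{r_i\ge1,\ \sum r_i\le N}(r_1\cdots r_j)^{-1/2}.
$$
The last sum is at least the integral of $\prod x_i^{-1/2}$ over $\{x_i\ge1,\ \sum x_i\le N\}$. After substituting $x_i=Ny_i^2$, this integral is $N^{j/2}$ times the volume of the unit ball with the slabs $|y_i|<N^{-1/2}$ removed. Hence
\begin{equation}\label{V}
V\ge\bigl(1-Cj^{3/2}N^{-1/2}\bigr)N^{j/2}\omega_j/j!.
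\end{equation}

\begin{lemma}\label{approx}
For a Brownian motion in $\RR^j$ and fixed $p\ge1$, the $L^p$ distance between $\overline{\Vol_j(K)}$ and $\overline{\Vol_j(GS)}$ is negligible.
\end{lemma}

\begin{proof}
Tsirelson's formula (see \cite{KZ}) states that $\EE\Vol_j(GS)=V_j(S)\prod_{\ell\le j}\EE\chi_\ell$, and (\ref{eldan}) can be written as $\EE\Vol_j(K)=(\omega_j/j!)\prod_{\ell\le j}\EE\chi_\ell$. Since $N^{-1/2}GS\subset K$, (\ref{V}) gives the case $p=1$. By Fatou's lemma, the bound of Lemma \ref{crude} holds also for $\overline{\Vol_j(K)}$. Now interpolate between $L^1$ and $L^{2p}$.
\end{proof}

Let $\mu$ be the law of the following pair $(F,z)$. The face $F$ has probability $\mu(F)=\Vol_j(F)\gamma(F)/V$. Given $F$, the vector $z$ is standard Gaussian in $(\lin F)^\perp$, conditioned on $\NN_F$. Put $b_F=\EE[z|F]$.

If a standard Gaussian vector conditioned on a set of measure $\gamma$ has mean $b$, then $e^{|b|^2}\le\EE e^{\langle b,z\rangle}\le e^{|b|^2/2}/\gamma$, that is, $|b|^2\le2\log(1/\gamma)$. Applied to each block $I$, this gives
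\begin{equation}\label{b}
\sum_{i\in I}b_F(i)^2\le\beta,\qquad|b_F|^2\le(j+2)\beta.
\end{equation}
For $v\in\RR^N$ define the shifted weights
$$
\mu_v(F)=\frac{\Vol_j(F)}{V(2\pi)^{(N-j)/2}}\int_{\NN_F}e^{-|w-v|^2/2}\,dw,\qquad\Theta(v)=\sum_F\mu_v(F).
$$
By (\ref{conc}),
\begin{equation}\label{tilt}
\mu_v(F)=\mu(F)\,e^{-|v|^2/2}\,\EE[e^{\langle v,z\rangle}|F]\le\mu(F)\,e^{\langle v,b_F\rangle}.
\end{equation}
A single weight may grow under a shift, but the next lemma shows that their sum cannot.

\begin{lemma}\label{mono}
For every $v\in\RR^N$ and $s\in\RR$,
\begin{equation}\label{deriv}
\frac d{ds}\Theta(sv)=-s\sum_F|P_Fv|^2\mu_{sv}(F).
\end{equation}
In particular $\Theta(v)\le\Theta(0)=1$. Moreover,
\begin{equation}\label{cov}
\EE_\mu[zz^T]=I-\EE_\mu[P_F].
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be a smooth, rapidly decaying vector field on $\RR^N$. The facets of $\NN_F$ are the cones $\NN_E$, where $E\supset F$ is a face of dimension $j+1$. Let $n(E,F)\in\lin E$ be the outer unit normal of $E$ at $F$. It is also the inner unit normal of $\NN_F$ at $\NN_E$. The divergence theorem on each $\NN_F$ gives
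$$
\sum_F\Vol_j(F)\int_{\NN_F}\tr(P_F^\perp\nabla X)
=-\sum_E\int_{\NN_E}\Bigl\langle X,\sum_{F\subset E}\Vol_j(F)\,n(E,F)\Bigr\rangle=0,
$$
since the innermost sum vanishes by Minkowski's relation for the polytope $E$. Taking $X(w)=e^{-|w|^2/2}Aw$, for arbitrary matrices $A$, proves (\ref{cov}). Taking $X(w)=e^{-|w-sv|^2/2}v$ gives
$$
\sum_F\Vol_j(F)\int_{\NN_F}\langle P_F^\perp v,w-sv\rangle\,e^{-|w-sv|^2/2}\,dw=0.
$$
On $\NN_F$ we have $\langle v,w-sv\rangle=\langle P_F^\perp v,w-sv\rangle-s|P_Fv|^2$, and (\ref{deriv}) follows.
\end{proof}

\section{Two independent faces}

Call a triple $(F,z,F')$ \emph{$\epsilon$-bad} if
$$
|\tr(P_FP_{F'})-\rho j|>\epsilon j\qquad\mbox{or}\qquad\bigl||P_{F'}z|^2-(1-\rho)j\bigr|>\epsilon j.
$$
The main result of this section is the following law of large numbers.

\begin{lemma}\label{lln}
Let $(F,z)$ have law $\mu$, and let $F'$ be an independent copy of $F$. For fixed $\epsilon>0$ and large $j$, the triple $(F,z,F')$ is $\epsilon$-bad with probability at most $\exp(-j^{9/10})$. The same is true if $F'$ is the random face of dimension $j-1$, provided that $N$ satisfies (\ref{N}) also for $j-1$.
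\end{lemma}

We first derive two consequences, and give the proof at the end of the section. Define
$$
T(s)=\EE_\mu[\Theta(sz)].
$$
By Lemma \ref{mono}, $T$ increases on $(-\infty,0]$ and decreases on $[0,\infty)$.

\begin{lemma}\label{tilted}
Fix $\epsilon>0$ and $r\ge0$. For large $j$ and all $|s|\le2j^{-2/5}$,
\begin{equation}\label{badtilt}
\EE_\mu\sum_{F'}\mu_{sz}(F')\,(1+|P_{F'}z|)^r\,\one_{\{(F,z,F')\ \mathrm{is}\ \epsilon\text{-}\mathrm{bad}\}}\le e^{-\sqrt j}.
\end{equation}
Uniformly in the same range,
\begin{equation}\label{T}
T(s)=e^{-(1-\rho+o(1))js^2/2}+O(je^{-\sqrt j}).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{tilt}) we may replace $\mu_{sz}(F')$ in (\ref{badtilt}) by $\mu(F')e^{s\langle z,b_{F'}\rangle}$. For independent $(F,z)$ and $F'$, (\ref{conc}) and (\ref{b}) give
$$
\EE\,e^{3s\langle z,b_{F'}\rangle}\le\exp\bigl((3|s|+\tfrac92s^2)(j+2)\beta\bigr)\le\exp(C\beta j^{3/5}).
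$$
They also give $\EE[|P_{F'}z|^2\,|\,F,F']\le j+(j+2)\beta$, and hence every moment of $|P_{F'}z|$ is polynomially bounded. Now (\ref{badtilt}) follows from Lemma \ref{lln} and H\"older's inequality with three equal exponents. By (\ref{deriv}) and (\ref{badtilt}),
$$
T'(s)=-s\bigl[(1-\rho+\delta(s))\,j\,T(s)+O(je^{-\sqrt j})\bigr],\qquad|\delta(s)|\le\epsilon.
$$
Since $T(0)=1$ and $\epsilon$ is arbitrary, this implies (\ref{T}).
\end{proof}

For an $n\times N$ standard Gaussian matrix $G$, $n\ge j$, define
$$
J(F)=\frac{\Vol_j(GF)}{\Vol_j(F)},\qquad Y_{j,n}=\sum_F\mu(F)\,\overline{J(F)}.
$$
We will see that $Y_{j,n}$ approximates $\overline{V_j(K)}$. To relate it to Section 2, append independent Gaussian columns to $G$, and let $E$ be the coordinate subspace corresponding to $n-j$ of the new columns. If $D$ is defined by the $n$ extended rows, then for every value of $G$,
\begin{equation}\label{pad}
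\overline{J(F)}=\EE\bigl[\,\overline{D(\lin F\oplus E)}\,\big|\,G\bigr].
\end{equation}
Indeed, given $G$, the determinant is distributed as $J(F)\chi_1\cdots\chi_{n-j}$ with independent factors.

\begin{lemma}\label{Y}
If $j/n\to\kappa\in(0,1]$, then $Y_{j,n}\to W_{\kappa\rho}$ in distribution. If $j,j'\in\{n-1,n\}$ and the same $N$ is used for both, then $\EE[Y_{j,n}Y_{j',n}]\to(1-\rho)^{-1/2}$.
\end{lemma}

\begin{proof}
Take $2^n$ mutually orthogonal subspaces $E_i$ as above, and let $L=\lin F\oplus E_i$ with $i$ uniform. For two independent copies, $\tr(P_LP_{L'})=\tr(P_FP_{F'})$ with probability at least $1-2^{-n}$. Lemmas \ref{lln} and \ref{clt} give $\EE_L[\overline{D(L)}]\to W_{\kappa\rho}$. Given $G$, this variable is an average of $2^n$ independent variables with mean $Y_{j,n}$, whose unconditional second moments are polynomially bounded. Its $L^2$ distance from $Y_{j,n}$ therefore tends to $0$.

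For the second claim, apply (\ref{pad}) to the two factors with orthogonal subspaces $E,E'$. Then use Lemma \ref{lln}, and Lemma \ref{dets} with $\alpha_1=\alpha_2=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lln}]
The blocks, and the law of $z$ given $F$, make sense for faces of every dimension, and the first bound in (\ref{b}) remains valid. For arbitrary faces $F,F'$ put
$$
H(F,F')=\EE[|P_{F'}z|^2|F]=\sum_{I'}h(F,I'),\qquad h(F,I')=\EE[\langle e_{I'},z\rangle^2|F],
$$
where $I'$ runs over the inner blocks of $F'$.

\medskip\noindent\textbf{Step 1.} We show that adding one vertex to $F$ or to $F'$ changes $\tr(P_FP_{F'})$ by at most $1$, and $H$ by at most $C\beta$. The first statement holds because the projection increases by a projection of rank one.

For the second we need two bounds. The coordinates of $b_F$ sum to zero on each inner block. So only the blocks containing the two ends of $I'$ contribute to $\langle e_{I'},b_F\rangle$, and (\ref{conc}) and (\ref{b}) give
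\begin{equation}\label{h1}
0\le h(F,I')\le1+2\beta.
\end{equation}
Next, let $I$ be a block of $F$ and let $z_I$ be the restriction of $z$ to $I$. Conditioning on a cone does not change the law of the length, so $\EE|z_I|^2\ge|I|-1$. Hence the matrix $\mathrm{Id}-\Cov(z_I)$, which is positive semidefinite by (\ref{conc}), has trace at most $1+\beta$. As the $e_{I'}$ are orthonormal,
\begin{equation}\label{h2}
\sum_{I'\subset I}|h(F,I')-1|\le1+2\beta.
\end{equation}

A new vertex of $F'$ affects at most three terms of $H$, and (\ref{h1}) applies. A new vertex of $F$ splits a block $I$ in two and does not change the law of $z$ outside $I$. Among the $I'$ which meet $I$, at most three are contained in neither new block. We use (\ref{h1}) for these, and (\ref{h2}), before and after the split, for the others.

\medskip\noindent\textbf{Step 2.} We compare $F$ with a function of independent variables. Let $d=\lceil j/2\rceil$ and $U_0=0$. Let $U_1,\dots,U_d$ be uniform in $[0,1]$ and let $A_0,\dots,A_d$ have the arcsine law, all independent. The $U_i$ cut $[0,1]$ into $d+1$ intervals. In the interval starting at $U_i$, insert a point at relative position $A_i$. This yields $2d+1$ points in $(0,1)$, whose spacings have the Dirichlet law with all parameters $1/2$. If $j$ is odd, delete the last point. Call the remaining points $t_0<\dots<t_j$, and let $\tilde F$ be the face whose vertices have indices $\lfloor(N+1)t_i\rfloor$.

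Put $t_{-1}=0$ and $t_{j+1}=1$. The density of $(t_0,\dots,t_j)$ is
$$
\frac1{\pi\omega_j}\prod_{i=0}^{j+1}(t_i-t_{i-1})^{-1/2}\ \ (j\mbox{ even}),\qquad
\frac1{\omega_{j+1}}\prod_{i=0}^{j}(t_i-t_{i-1})^{-1/2}\ \ (j\mbox{ odd}).
$$
In both cases it dominates the convex function $(\pi\omega_j)^{-1}\prod_{i=1}^j(t_i-t_{i-1})^{-1/2}$. Apply Jensen's inequality on the cube corresponding to a $j$-dimensional face $F$, and then (\ref{V}). This gives
\begin{equation}\label{dom}
\PP(\tilde F=F)\ge\frac{(r_1\cdots r_j)^{-1/2}}{\pi\omega_j(N+1)^{j/2+1}}\ge\frac{c\,\mu(F)}N.
\end{equation}

Construct $\tilde F'$ independently in the same way. Changing one pair $(U_i,A_i)$ adds and removes a bounded number of vertices. By Step 1 and McDiarmid's bounded differences inequality \cite{M}, each of $\tr(P_{\tilde F}P_{\tilde F'})$ and $H(\tilde F,\tilde F')$ is within $\epsilon j$ of its mean, except with probability $2\exp(-c\epsilon^2j/\beta^2)$. By (\ref{dom}), $\tr(P_FP_{F'})$ and $H(F,F')$ are within $\epsilon j$ of these same two numbers, except with probability
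\begin{equation}\label{fail}
CN^2\exp(-c\epsilon^2j/\beta^2)\le\exp(-j^{19/20}).
\end{equation}

\medskip\noindent\textbf{Step 3.} We show that $\EE\tr(P_{\tilde F}P_{\tilde F'})=(\rho+o(1))j$. Identify $e_i$ with the normalized indicator of $[\frac{i-1}{N+1},\frac i{N+1}]$ in $L^2[0,1]$. With probability $1-O(j^{3/2}N^{-1/4})$ all spacings exceed $N^{-1/2}$. In that case $P_{\tilde F}$ is within $O(jN^{-1/4})$, in trace norm, of the projection onto the span of the indicators of the intervals $[t_{i-1},t_i]$, $1\le i\le j$. So the rounding may be ignored, at a cost of $o(j)$.

Next, view $[0,1]$ as a circle, move $U_0$ to a uniform position, and use all the $M=2d+2$ arcs cut out by the $U_i$ and the inserted points. Let $\Pi$ be the projection onto the functions which are constant on each arc. These modifications change the trace by $O(1)$.

The law of $\Pi$ is rotation invariant, so $\EE\Pi$ is diagonal in the Fourier basis. Its eigenvalue at frequency $l\ne0$ is
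$$
a_M(l)=M\,\EE\Bigl[\frac{\sin^2(\pi lR)}{\pi^2l^2R}\Bigr]\le\min\Bigl(1,\frac M{\pi|l|}\Bigr),
\qquad R\sim\mathrm{Beta}\Bigl(\frac12,\frac{M-1}2\Bigr).
$$
The law of $MR/2$ tends to the one with density $(\pi y)^{-1/2}e^{-y}$. Hence, if $4\pi l/M\to x\ne0$,
$$
a_M(l)\to a(x)=\frac4{\sqrt\pi\,x^2}\int_0^\infty\frac{1-\cos xy}{y^{3/2}}\,e^{-y}\,dy
=\frac{8\,(\mathrm{Re}\sqrt{1+ix}-1)}{x^2}.
$$
The numbers $M,M'$ of arcs for the two faces are both $j+O(1)$. By dominated convergence,
$$
\frac1j\,\EE\tr(\Pi\Pi')=\frac1j\sum_{l\in\mathbb Z}a_M(l)a_{M'}(l)\to\frac1{4\pi}\int_\RR a(x)^2dx.
$$
Substitute $x=\sinh2t$ and write $y=\cosh t$. Then $\mathrm{Re}\sqrt{1+ix}=y$ and $a(x)=2/(y^2(y+1))$, so the limit equals
\begin{align*}
\frac4\pi\int_0^\infty\frac{2y^2-1}{y^4(y+1)^2}\,dt
&=\frac4\pi\int_0^\infty\Bigl(-\frac1{y^4}+\frac2{y^3}-\frac1{y^2}+\frac1{(y+1)^2}\Bigr)dt\\
&=\frac4\pi\Bigl(-\frac23+\frac\pi2-1+\frac13\Bigr)=\rho.
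\end{align*}

\medskip\noindent\textbf{Step 4.} Steps 2 and 3 prove the claim about $\tr(P_FP_{F'})$, and show that its mean is $(\rho+o(1))j$. By (\ref{cov}),
$$
\EE H(F,F')=\dim F'-\EE\tr(P_FP_{F'})=(1-\rho+o(1))j.
$$
Since $0\le H\le j(1+2\beta)$, the number around which $H(F,F')$ concentrates in Step 2 must also be $(1-\rho+o(1))j$. Finally, by (\ref{conc}), given $F,F'$ the variable $|P_{F'}z|$ is within $1+t$ of $\sqrt{H(F,F')}$, except with probability $2e^{-t^2/2}$. Take $t=\epsilon\sqrt j$, combine with (\ref{fail}), and rescale $\epsilon$.
\end{proof}

\section{A formula for several facets}

In this section and the next, $G$ is a $(j+1)\times N$ standard Gaussian matrix and $du$ is the uniform probability measure on the unit sphere $\Sph^j\subset\RR^{j+1}$.

Almost surely, the images of the vertices of $S$ are in general position. The facets of $GS$, with their outer normals, then correspond to the pairs $(F,u)$ in which $F$ is a $j$-dimensional face of $S$, $u\in\Sph^j$ and $G^Tu\in\NN_F$. Given the restriction of $G$ to $\lin F$, each of the two unit normals of $GF$ satisfies the last condition with probability $\gamma(F)$. So the expected surface area of $GS$ is $2V\EE J$, where
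$$
\EE J=\EE J(F)=\prod_{\ell=2}^{j+1}\EE\chi_\ell\ge\sqrt{j!}.
$$
Define a random measure, of expected total mass $1$, by
$$
\Lambda=\frac1{2V\EE J}\sum_{(F,u):\ G^Tu\in\NN_F}\Vol_j(GF)\,\delta_{(F,u)}.
$$

For $u\in\Sph^j$ let $D_F(u)$ be the absolute determinant of the map $P_FG^T:u^\perp\to\lin F$. It equals $J(F)$ when $P_FG^Tu=0$.

Let $u_1,\dots,u_p\in\Sph^j$ be linearly independent, with Gram matrix $Q=(q_{ab})$. The joint density of the vectors $G^Tu_a\in\RR^N$ depends only on $Q$, and we call it $\phi_Q$. Define a measure $\nu_Q$ on tuples $(F_a,z_a)_{a\le p}$ with $z_a\in\NN_{F_a}$ by
$$
d\nu_Q=(\det Q)^{j/2}\,\phi_Q(z_1,\dots,z_p)\prod_{a=1}^p\frac{(2\pi)^{j/2}\Vol_j(F_a)}V\,dz_a,
$$
where $dz_a$ is Lebesgue measure on $\NN_{F_a}$. For $p=1$ this is $\mu$.

\begin{lemma}\label{rice}
Let $\varphi\ge0$ be a Borel function of $G$ and $(F_a,u_a)_{a\le p}$ which vanishes when the $u_a$ are linearly dependent. Then
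\begin{multline}\label{KR}
\EE\int\varphi\,d\Lambda^{\otimes p}=\int(\det Q)^{-j/2}\\
\times\int\EE\Bigl[\varphi\prod_{a=1}^p\frac{D_{F_a}(u_a)^2}{j!}\,\Big|\,G^Tu_a=z_a,\ a\le p\Bigr]d\nu_Q\ du_1\cdots du_p.
\end{multline}
\end{lemma}

\begin{proof}
Fix $F_1,\dots,F_p$ and consider the field $X(u)=(P_{F_a}G^Tu_a)_{a\le p}$ on the manifold of linearly independent tuples. It is smooth in $u$, linear in $G$, and nondegenerate at every point. Its derivative is block diagonal, with absolute determinant $\prod_aD_{F_a}(u_a)$. The Kac--Rice formula (see \cite[Chapter 6]{AW}) says that the expected sum of a weight $w$ over the zeros of $X$ is the integral, with respect to Riemannian volume, of
$$
(\mbox{density of }X(u)\mbox{ at }0)\cdot\EE\bigl[w\,|\det X'(u)|\ \big|\ X(u)=0\bigr].
$$
Here it holds for all Borel $w\ge0$, being the coarea formula for the two projections of the manifold $\{(G,u):X(u)=0\}$. Take
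$$
w=\varphi\prod_a\Vol_j(F_a)\,D_{F_a}(u_a)\,\one_{\{G^Tu_a\in\NN_{F_a}\}},
$$
condition further on the vectors $G^Tu_a$, and sum over the faces. We obtain (\ref{KR}) up to a factor $A^p$, where $A$ depends only on $j$ and $N$. For $p=1$ and $\varphi=1$ both sides of (\ref{KR}) equal $1$, because $D_F(u)$ is independent of $G^Tu$ and has second moment $j!$. Hence $A=1$.
\end{proof}

The measures $\nu_Q$ have a useful domination property. Let $Q'$ be the Gram matrix of $u_1,\dots,u_{p-1}$. Under $\phi_Q$, given the other vectors, $z_p$ is Gaussian with covariance $t^2I$, where $t^2=\det Q/\det Q'$. Write its mean as $tv$. The substitution $z_p=tw$ preserves the cone $\NN_{F_p}$, and shows that integrating out $z_p$ turns $d\nu_Q$ into $\mu_v(F_p)\,d\nu_{Q'}$. By Lemma \ref{mono}, $\sum_{F_p}\mu_v(F_p)\le1$. Iterating, we obtain for all $a\ne b$:
\begin{equation}\label{marg}
\mbox{the }(F_b,z_b,F_a)\mbox{-marginal of }\nu_Q\mbox{ is at most }\ \mu_{s_{ab}z_b}(F_a)\,d\mu(F_b,z_b),
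\end{equation}
where $s_{ab}=q_{ab}/\sqrt{1-q_{ab}^2}$. Equality holds if $p=2$. In particular, the total mass of $\nu_Q$ is at most $\min_{a\ne b}T(s_{ab})$.

Put $q_0=j^{-2/5}$. Call a tuple $(F_a,z_a)_{a\le p}$ \emph{$\epsilon$-bad} if one of the triples $(F_b,z_b,F_a)$, $a\ne b$, is $\epsilon$-bad. For fixed $p,r$ and $\epsilon\in(0,1)$, uniformly over all $Q$ with $\max_{a\ne b}|q_{ab}|\le q_0$,
\begin{equation}\label{badtuple}
\int_{\{\epsilon\text{-bad}\}}\Bigl(1+\max_{a\ne b}|P_{F_a}z_b|\Bigr)^rd\nu_Q\quad\mbox{is negligible.}
\end{equation}
Indeed, either the maximum is at most $\sqrt{2j}$, or the triple which attains it is itself bad. In both cases (\ref{marg}) and (\ref{badtilt}) apply.

Finally, we describe the determinants in (\ref{KR}). Let $U$ be the span of the $u_a$. The images under $G^T$ of an orthonormal basis of $U^\perp$ are $j+1-p$ standard Gaussian vectors, independent of the $G^Tu_a$. Use them to define $D(\cdot)$. The images under $P_{F_a}G^T$ of an orthonormal basis of $U\cap u_a^\perp$ are $p-1$ vectors, determined by the conditioning. Let $R_a$ be the volume of the parallelepiped which they span, and let $L_a$ be their orthogonal complement in $\lin F_a$. Then
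\begin{equation}\label{split}
D_{F_a}(u_a)=R_a\,D(L_a),
\end{equation}
where the right side is read as $0$ if $R_a=0$. For $p=2$ and $q=q_{12}$,
\begin{equation}\label{R}
R_1^2=\frac{|P_{F_1}z_2|^2}{1-q^2},\qquad R_2^2=\frac{|P_{F_2}z_1|^2}{1-q^2},\qquad\EE D(L_a)^2=(j-1)!.
\end{equation}

\section{Moments of the volume}

Let $f$ be the volume of the projection of $GS$ onto the first $j$ coordinates, divided by its mean. This is the variable which approximates $\overline{\Vol_j(K)}$ in Lemma \ref{approx}. By Cauchy's projection formula,
$$
f=\int\psi(u)\,d\Lambda(F,u),\qquad\psi(u)=\frac{|\langle u,e_{j+1}\rangle|}{\int|\langle v,e_{j+1}\rangle|\,dv}.
$$
We have $\psi\le C\sqrt j$ and $\int\psi^p\,du\le C_p$. By Lemma \ref{crude}, all moments of $f$ are polynomially bounded. The same holds for the total mass $|\Lambda|$, which is an average of rotated copies of $f$.

We will use the classical density of the off-diagonal entries of $Q$ for independent uniform $u_1,\dots,u_p\in\Sph^j$. It is
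\begin{equation}\label{gram}
c_{j,p}\,(\det Q)^{(j-p)/2},\qquad c_{j,p}\sim(j/2\pi)^{p(p-1)/4}\quad\mbox{as }j\to\infty.
\end{equation}

\begin{lemma}\label{far}
The expectation of $\Lambda^{\otimes2}\{|\langle u_1,u_2\rangle|>q_0\}$ is negligible.
\end{lemma}

\begin{proof}
Put $A=\exp(j^{1/10})$, and call an atom $(F,u)$ \emph{heavy} if $D_F(u)^2>A\,j!$. Let $\Lambda_h$ be the mass of the heavy atoms. By (\ref{KR}) with $p=1$, $\EE\Lambda_h\le A^{-1}\EE[D_F(u)^4]/j!^2$, which is negligible. So is $\EE[\Lambda_h|\Lambda|]\le(\EE\Lambda_h)^{1/2}(\EE|\Lambda|^3)^{1/2}$. We may thus consider only pairs of atoms which are not heavy. Write $q=\langle u_1,u_2\rangle$.

Almost surely no pair has $q=-1$. Indeed, the two faces would be disjoint, and $G$ would fail to map the $2j$-dimensional space $\lin F_1+\lin F_2$ onto $\RR^{j+1}$.

If $q=1$, the two atoms coincide. Since $\Vol_j(F)\le(N/j)^{j/2}/j!$ and $\omega_j\ge(2/\sqrt j)^j$, (\ref{V}) gives $\Vol_j(F)/V\le2^{1-j}$. An atom which is not heavy therefore has mass at most $2^{-j}A$, and this bounds the expected contribution of such pairs.

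It remains to treat $q_0<|q|<1$. In (\ref{KR}), bound $D_{F_1}(u_1)^2/j!$ by $A$ and use (\ref{split}) and (\ref{R}) for the other determinant. By (\ref{gram}), the contribution is at most
$$
\frac{Ac_{j,2}}j\int_{q_0<|q|<1}\Bigl(\int|P_{F_2}z_1|^2\,d\nu_Q\Bigr)\frac{dq}{(1-q^2)^2}.
$$
Let $s=q/\sqrt{1-q^2}$, and let $s_0$ be its value at $q_0$. By the equality case of (\ref{marg}) and by (\ref{deriv}), the inner integral equals $-T'(s)/s$. Also $(1-q^2)^{-2}dq=(s/q)\,ds$. Since $T$ is monotone on each half-line, the last display is at most
$$
\frac{Ac_{j,2}}{jq_0}\int_{|s|>s_0}|T'(s)|\,ds\le\frac{Ac_{j,2}}{jq_0}\bigl(T(s_0)+T(-s_0)\bigr).
$$
By (\ref{T}), $T(\pm s_0)\le\exp(-cj^{1/5})$, so this is negligible.
\end{proof}

For an integer $p\ge2$, let $f_p$ be the integral of $\prod_a\psi(u_a)$ with respect to $\Lambda^{\otimes p}$ over the tuples with $\max_{a\ne b}|q_{ab}|\le q_0$. Put $R=f^2-f_2$. Then $0\le R\le f^2$, and $\EE R$ is negligible by Lemma \ref{far}. Hence
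\begin{equation}\label{near}
0\le\EE f^p-\EE f_p\le\binom p2\EE[Rf^{p-2}]\le\binom p2(\EE R)^{1/2}(\EE f^{2p-2})^{1/2}\to0.
\end{equation}

\begin{lemma}\label{bounded}
For every integer $p\ge2$, $\EE f^p$ remains bounded as $j\to\infty$.
\end{lemma}

\begin{proof}
By (\ref{near}) it suffices to bound $\EE f_p$, for which we use (\ref{KR}). The matrix $Q$ is close to the identity, so a unit vector of $U$ is a combination of the $u_b$ with bounded coefficients. Hadamard's inequality gives $R_a\le C\max_{b\ne a}|P_{F_a}z_b|^{p-1}$. Moreover $\EE D(L_a)^2=(j+1-p)!\le Cj^{1-p}j!$. By (\ref{split}), the conditional expectation of $\prod_aD_{F_a}(u_a)^2/j!$ is thus at most
$$
C\Bigl(\max_{a\ne b}\frac{|P_{F_a}z_b|^2}j\Bigr)^{p(p-1)}\,\EE\prod_a\overline{D(L_a)^2}.
$$
Take $\epsilon=1/10$. By Lemma \ref{dets} and (\ref{badtuple}), the $\epsilon$-bad tuples make a negligible contribution. For the other tuples, $\tr(P_{L_a}P_{L_b})\le\tr(P_{F_a}P_{F_b})$ gives $\theta(L_a,L_b)\le1/2$ for large $j$, and Lemma \ref{dets} bounds the display by a constant. By (\ref{marg}) and (\ref{T}), its $\nu_Q$-integral is at most
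$$
C\exp\Bigl(-cj\sum_{a<b}q_{ab}^2\Bigr)+\mbox{a negligible term}.
$$
Given $Q$, each $u_a$ is uniform, so the conditional mean of $\prod_a\psi(u_a)$ is at most $\int\psi^p\,du\le C$. By (\ref{gram}), the density of $Q$ multiplied by $(\det Q)^{-j/2}$ is at most $Cj^{p(p-1)/4}$ on our domain. Integration over the $p(p-1)/2$ variables $q_{ab}$ finishes the proof.
\end{proof}

\begin{lemma}\label{close}
As $j\to\infty$, $\EE[(f-Y_{j,j+1})^2]\to0$.
\end{lemma}

\begin{proof}
Write $Y=Y_{j,j+1}$. By Lemma \ref{Y}, $\EE Y^2\to(1-\rho)^{-1/2}$. We show that $\EE f^2$ and $\EE[fY]$ have the same limit.

By (\ref{near}), we may replace $\EE f^2$ by $\EE f_2$. By (\ref{KR}), (\ref{split}), (\ref{R}) and (\ref{gram}),
\begin{equation}\label{second}
\EE f_2=c_{j,2}\int_{-q_0}^{q_0}\frac{\Psi(q)}{(1-q^2)^3}
\int\frac{|P_{F_1}z_2|^2}j\,\frac{|P_{F_2}z_1|^2}j\,
\EE\Bigl[\overline{D(L_1)^2}\ \overline{D(L_2)^2}\Bigr]d\nu_Q\,dq,
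\end{equation}
where $\Psi(q)$ is the mean of $\psi(u_1)\psi(u_2)$ given $\langle u_1,u_2\rangle=q$. By rotation invariance and polar coordinates, $\Psi(q)=(\frac\pi2+o(1))\,\EE|Z_1Z_2|$, where $Z_1,Z_2$ are standard Gaussian variables with correlation $q$. So $\Psi\to1$ uniformly on $[-q_0,q_0]$.

Fix a small $\epsilon>0$. The $\epsilon$-bad pairs contribute a negligible amount, as before. For the others, $\theta(L_1,L_2)=\rho+O(\epsilon)+o(1)$, because $L_a$ has codimension one in $\lin F_a$. By Lemma \ref{dets}, the inner integrand in (\ref{second}) is
$$
(1-\rho)^2(1-\rho)^{-2}+O(\epsilon)+o(1)=1+O(\epsilon)+o(1).
$$
The total mass of $\nu_Q$ is $T(q/\sqrt{1-q^2})$. Using (\ref{T}) and letting $\epsilon\to0$, we get
$$
\lim_{j\to\infty}\EE f^2=\frac1{\sqrt{2\pi}}\int_\RR e^{-(1-\rho)x^2/2}\,dx=(1-\rho)^{-1/2}.
$$

For $\EE[fY]$, apply (\ref{KR}) with $p=1$ and $\varphi=\psi(u)Y$. Since $Y$ is rotation invariant, the inner integral, with the factor $\psi(u)$ removed, does not depend on $u$. As $\int\psi\,du=1$, we may drop $\psi$ and take $u=e_1$. The first row of $G$ is then $z$, and the other $j$ rows are standard Gaussian.

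Express $Y$ by (\ref{pad}), with one new column whose first entry is $Z$. Let $L'$ be the intersection of $\lin F'\oplus\RR e_{N+1}$ with the orthogonal complement of the extended first row $(z,Z)$. Splitting off this row, and defining $D$ by the other $j$ rows, we obtain
$$
\EE[fY]=\EE\left[\frac{\sqrt{|P_{F'}z|^2+Z^2}}{\EE\chi_{j+1}}\ \overline{D(\lin F)^2}\ \overline{D(L')}\right],
$$
where $(F,z)$, $F'$, $Z$ and the $j$ rows are independent. We have $|\tr(P_FP_{L'})-\tr(P_FP_{F'})|\le1$. Use (\ref{badtilt}) with $s=0$ to discard the bad triples, and Lemma \ref{dets} with exponents $2$ and $1$ for the rest. This gives
$$
\lim_{j\to\infty}\EE[fY]=(1-\rho)^{1/2}(1-\rho)^{-1}=(1-\rho)^{-1/2},
$$
as required.
\end{proof}

\section{The limit law}

We can now prove the two theorems. For a function $X$ of an $n$-dimensional Brownian motion, let $\mathcal A_nX$ be the average of $X(OB)$ over Haar distributed orthogonal matrices $O$. The operator $\mathcal A_n$ is a contraction of $L^p$ for $p\ge1$, and an orthogonal projection of $L^2$. Let $K^{(j)}$ be the convex hull of the path of the first $j$ coordinates of $B$, and let $Y_{j,j}$ be built from these same coordinates. Kubota's formula, applied to $K$ and to the simplices $GF$, gives for all $n\ge j$
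\begin{equation}\label{kubota}
\overline{V_j(K)}=\mathcal A_n\overline{\Vol_j(K^{(j)})},\qquad Y_{j,n}=\mathcal A_nY_{j,j}.
\end{equation}
By the second identity and Lemma \ref{Y},
$$
\|Y_{j,j}-Y_{j,j+1}\|_2^2=\EE Y_{j,j}^2-\EE Y_{j,j+1}^2\to0.
$$
Together with Lemmas \ref{approx} and \ref{close}, this gives $\|\overline{\Vol_j(K^{(j)})}-Y_{j,j}\|_2\to0$. Applying $\mathcal A_n$, we conclude that
\begin{equation}\label{final}
\sup_{n\ge j}\bigl\|\overline{V_j(K)}-Y_{j,n}\bigr\|_2\to0\qquad\mbox{as }j\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmint}]
Each moment of $\overline{\Vol_j(K^{(j)})}$ is bounded uniformly in $j$. For large $j$ this follows from Lemmas \ref{approx} and \ref{bounded}, and for the remaining $j$ from Lemma \ref{crude} and Fatou's lemma. Now (\ref{kubota}) implies (\ref{revholder}).

If $\kappa>0$, convergence in distribution follows from (\ref{final}) and Lemma \ref{Y}. If $\kappa=0$, let $X$ be the average of the normalized volumes of the projections of $K$ onto all $j$-dimensional coordinate subspaces. It is a $U$-statistic of order $j$ in the $n$ independent coordinates of $B$, and $\mathcal A_nX=\overline{V_j(K)}$. Hoeffding's variance bound \cite{Ho} gives
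$$
\Var\bigl[\overline{V_j(K)}\bigr]\le\Var[X]\le\frac jn\Var\bigl[\overline{\Vol_j(K^{(j)})}\bigr]\le\frac{Cj}n,
$$
so $\overline{V_j(K)}\to1=W_0$.

In all cases (\ref{revholder}) provides uniform integrability. The $p$-th moment therefore converges to $\EE W_{\kappa\rho}^p=(1-\kappa\rho)^{-p(p-1)/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvol}]
We have $\Vol_n(K)=V_n(K)$, $\Vol_{n-1}(\partial K)=2V_{n-1}(K)$ and $1-\rho=(16-3\pi)/(3\pi)$. So Theorem \ref{thmint} gives the limits of the two marginals and of their moments. Take $N=\lceil\exp((\log n)^2)\rceil$, which for large $n$ satisfies (\ref{N}) for both $j=n$ and $j=n-1$. The second part of Lemma \ref{Y} gives $\|Y_{n,n}-Y_{n-1,n}\|_2\to0$. By (\ref{final}), the difference of the two normalized variables tends to $0$ in $L^2$, which proves the joint convergence.
\end{proof}

\section{Comments and Further Questions}

\subsection{Why the volume does not concentrate}
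Lemma \ref{far} confirms the premise of the heuristic in \cite{E}: two typical facets have almost orthogonal normals. However, the scalar product of the normals is of order $n^{-1/2}$, and by (\ref{T}) this is exactly the scale on which it affects the expected number of pairs of facets. In addition, two facets are spanned by increments over overlapping time intervals, so their volumes are correlated. Both effects are of constant order, and both are governed by the overlap $\rho$.

\subsection{Fixed dimension and the lower tail}
Apart from (\ref{revholder}), our results are asymptotic. They do not give the variance of the volume in any fixed dimension, and we have not tried to extract a rate of convergence.

\begin{question}
Is $\Var\bigl[\overline{\Vol_n(K)}\bigr]$ increasing in $n$? How fast does it approach its limit?
\end{question}

Our moment bounds control only the upper tail of the volume.

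\begin{question}
Does the formula for the moments in Theorem \ref{thmvol} hold also for $p<0$?
\end{question}

\end{document}
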